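# Edge rigidity and universality of Dyson Brownian motion from arbitrary initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dyson Brownian motion with any $\beta>0$, a $C^{2,\alpha}$ potential and an arbitrary initial configuration, on any bounded time interval. We prove a local law with Gaussian tails and no logarithmic loss, and an exclusion estimate in every gap of the McKean–Vlasov solution. We deduce tail bounds for the top particle with the Tracy–Widom exponents $3/2$ and $3$, with constants independent of the initial configuration. The top particles converge to the Airy$_\beta$ line ensemble under a single Lindeberg-type condition.

## 1. Introduction

### 1.1 Setting

Fix $\beta>0$ and $T>0$. Let $\lambda_1\ge\dots\ge\lambda_N$ solve
$$d\lambda_i=\sqrt{\tfrac{2}{\beta N}}\,dB_i+\frac1N\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}+b(\lambda_i)\,dt,\qquad b=-\tfrac12V',\tag{1.1}$$
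from an arbitrary deterministic configuration. We assume that, for some $L$ and some $\alpha\in(0,1)$,
$$|b'|\le L,\qquad |b'(x)-b'(y)|\le L|x-y|^\alpha .\tag{V}$$
By Cépa and Lépingle [CL], (1.1) has a unique strong solution for every $\beta>0$, and its drift is almost surely locally integrable in time.

Let $\mu^N_t$ be the empirical measure. Put $H_f(x,y)=\frac{f'(x)-f'(y)}{x-y}$. Let $(\mu_t)$ be a weakly continuous family of probability measures with $\mu_0=\mu_0^N$ that solves the McKean–Vlasov equation
$$\frac d{dt}\int f\,d\mu_t=\int bf'\,d\mu_t+\frac12\iint H_f\,d\mu_t\,d\mu_t\tag{1.2}$$
for all $f\in C_b^2$ with $xf'(x)$ bounded. Existence is classical [CL].

Write $m_t(z)=\int(\lambda-z)^{-1}d\mu_t(\lambda)$, define $m^N_t$ likewise, and set $E_t=\sup\operatorname{supp}\mu_t$. Unless stated otherwise, the constants $c,C$ and those implicit in $\asymp$ and $O(\cdot)$ depend **only on $\beta,L,\alpha,T$**.

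### 1.2 Previous results

* Huang and Landon [HL] proved a local law with polylogarithmic loss for $\beta\ge1$, $V\in C^4$ and short times.
* Adhikari and Huang [AH] took $\beta\ge1$, analytic $V$, and initial data close to a square-root profile down to a scale $\eta_*$. For $C\sqrt{\eta_*}\le t\le(\log N)^{-3}$, their rigidity theorem gives $\lambda_1(t)\le\hat E_t+(\log N)^{24}N^{-2/3}$ with high probability. Here $\hat E_t$ is the edge of the evolved profile. They also proved edge universality.
* Aggarwal and Huang [AgH] treated $V=0$ and $\beta\ge1$, assuming only a lower bound on the initial mass near the edge. They obtained $\lambda_1(t)\le E_t+(\log N)^{15}N^{-2/3}$. With additional two-sided bounds on $\mu_t$, and using [LY], they proved universality for $t\ge\max(C\sqrt{\eta_*},N^{-1/3+\varepsilon})$.
* Huang and Xu [HX] allowed arbitrary bounded initial data, for $V=0$ and $\beta\ge1$. They confined all particles to a fixed $\varepsilon$-neighbourhood of $\operatorname{supp}\mu_t$.
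* Huang and Zhang [HZ] characterized the Airy$_\beta$ line ensemble and proved convergence to it at equilibrium. Huang, Xu and Xu [HXX] proved convergence out of equilibrium for all $\beta>0$. They assume analytic $V$, a fixed positive time, and a limiting density with a regular square-root edge.

At equilibrium, a local law without logarithmic loss is due to Bourgade, Mody and Pain [BMP]. For Gaussian $\beta$-ensembles, tail bounds with exponents $3/2$ and $3$ are due to Ledoux and Rider [LR]. For $\beta=2$ and $V=0$, determinantal methods give Airy limits for broad classes of initial data [NV, R].

### 1.3 New results

Theorems 1–3 hold for every $N$, every initial configuration and every $0<t\le T$.

**Theorem 1 (local law).** For $0<\operatorname{Im}z\le1$ and $v\ge0$,
$$\mathbb P\Big(|m^N_t(z)-m_t(z)|\ge\frac{v}{N\operatorname{Im}z}\Big)\le2e^{-cv^2}.$$

A *real characteristic* is a solution of $\dot x_s=-m_s(x_s)+b(x_s)$ with $x_s\notin\operatorname{supp}\mu_s$. By Lemma 7, each $x\notin\operatorname{supp}\mu_t$ is the endpoint of a unique real characteristic $(x_s)_{0\le s\le t}$.

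**Theorem 2 (rigidity in every gap).** Suppose that $0<d\le1$ and that $(x-d,x+d)$ is disjoint from $\operatorname{supp}\mu_t$. With probability at least
$$1-C\exp\big(-cNd^2(m_t'(x)+1/t)\big),$$
no particle meets the characteristic $(x_s)$ during $[0,t]$, no $\lambda_i(t)$ lies in $[x-d/2,x+d/2]$, and $\#\{i:\lambda_i(t)>x\}=N\mu_t((x,\infty))$.

Moreover, for every $0<d\le1$,
$$\mathbb P\big(\exists s\le T,\ \exists i:\ \operatorname{dist}(\lambda_i(s),\operatorname{supp}\mu_s)\ge d\big)\le CNd^{-2}e^{-cNd^2}.\tag{1.3}$$

Let $y_*=y_*(t)$ be the infimum of those $y>\lambda_1(0)$ for which the real characteristic started from $y$ at time $0$ exists up to time $t$. Define
$$\kappa=y_*-\lambda_1(0),\qquad n=\sum_i\Big(\frac{\kappa}{y_*-\lambda_i(0)}\Big)^3,\qquad \ell^{-3/2}=\lim_{d\downarrow0}2N\sqrt d\,m_t'(E_t+d).$$
Proposition 9 shows that $\kappa>0$, that the limit exists, and that
$$\ell\asymp\frac tN\Big(\sum_i(y_*-\lambda_i(0))^{-3}\Big)^{1/3}=\frac{t\,n^{1/3}}{N\kappa}.\tag{1.4}$$
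The length $\ell$ is the microscopic edge scale. The number $n$ is the effective number of particles in the square-root window. For $V=0$, the point $y_*$ is the root of $m_0'(y)=1/t$ to the right of $\lambda_1(0)$, as in [B], and (1.4) is an equality.

**Theorem 3 (edge rigidity).**
$$\mathbb P(\lambda_1(t)\ge E_t+x\ell)\le Ce^{-cx^{3/2}}\qquad(0\le x\le1/\ell),$$
$$\mathbb P(\lambda_1(t)\le E_t-x\ell)\le Ce^{-cx^3}\qquad(0\le x\le n^{2/3}).$$

**Theorem 4 (universality).** Take any sequence of initial configurations and times $t=t_N\in(0,T]$ for which $n\to\infty$. Then, for each fixed $k$, the processes
$$s\longmapsto\ell^{-1}\big(\lambda_i(t+N\ell^2s)-E_{t+N\ell^2s}\big),\qquad1\le i\le k,$$
converge jointly in law, locally uniformly in $s\in\mathbb R$, to the top $k$ curves of the Airy$_\beta$ line ensemble. In particular, $(\lambda_1(t)-E_t)/\ell$ converges to the Tracy–Widom$_\beta$ law.

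The hypothesis $n\to\infty$ is a Lindeberg condition: the largest term in the sum (1.4) is a vanishing fraction of the total.

**Corollary 5.** Fix $\delta>0$, and let constants also depend on $\delta$. Suppose that
$$\mu_0([\lambda_1(0)-x,\lambda_1(0)])\ge\delta x^{3/2}\qquad\text{for }\eta_*\le x\le\delta.$$
Then $\ell\le CN^{-2/3}$ and $n\ge cNt^3$ for all $t\in I=[C\sqrt{\eta_*},T]$. Consequently:

1. $\mathbb P(\lambda_1(t)\ge E_t+xN^{-2/3})\le Ce^{-cx^{3/2}}$ for $t\in I$ and $0\le x\le N^{2/3}$.
2. $\mathbb P(\lambda_1(t)\le E_t-xN^{-2/3})\le Ce^{-cx^3}$ for $t\in I$ and $0\le x\le t^2N^{2/3}$.
3. For every $D$ and all large $N$, we have $\sup_{t\in I}(\lambda_1(t)-E_t)\le C_D(\log N)^{2/3}N^{-2/3}$ with probability at least $1-N^{-D}$.
4. Theorem 4 applies whenever $t\in I$ and $tN^{1/3}\to\infty$.

**Corollary 6.** Assume the hypotheses of [AH, Theorem 4.3], but allow any $\beta>0$. Let constants depend on those hypotheses. For large $N$, Corollary 5 applies with $C\eta_*$ in place of $\eta_*$, and
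$$E_t\le\hat E_t+2N^{-2/3}\qquad\text{for }C\sqrt{\eta_*}\le t\le(\log N)^{-3}.$$
So statements 1 and 3 hold on this interval with $\hat E_t$ in place of $E_t$.

Thus the factors $(\log N)^{24}$ of [AH] and $(\log N)^{15}$ of [AgH] disappear at each fixed time. The exponents $3/2$ and $3$ are those of the Tracy–Widom$_\beta$ law [RRV], so they cannot be improved. Estimate (1.3) replaces the fixed $\varepsilon$ of [HX] by $C\sqrt{\log N/N}$. Theorem 4 needs no analyticity, limiting density or macroscopic time.

We do not obtain the sharp constants in the exponents, or a rate in Theorem 4.

*Localization.* If $V$ is only locally $C^{2,\alpha}$, modify it outside $[-R-1,R+1]$ so that (V) holds. Suppose the resulting $\mu_s$ are supported in $[-R,R]$. Apply Theorem 2 at the points $\pm(R+\frac12)$ and at boundedly many times. These characteristics have bounded speed, so all particles stay in $[-R-1,R+1]$ except with probability $Ce^{-cN}$, where the constants now depend on $R$ and $V$. The results transfer to $V$ up to this probability.

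### 1.4 Method

We use characteristics, as in [HL, AH], with three new ingredients.

* An exact identity turns the rescaled error in the local law into a damped process whose damping and noise run on the same clock. This removes the logarithms.
* Particles are excluded from a gap by transporting a single bump function with a univalent flow.
* Differential equations for inverse moments along real characteristics give the square-root edge without analyticity.

The limit in Theorem 4 is identified through the characterization of [HZ], as in [HXX].

## 2. Characteristics

Put $\theta=\frac1\beta-\frac12$ and $\nu_s=N(\mu_s^N-\mu_s)$. Write $\langle f\rangle=\int f\,d\mu_s^N$. Itô's formula and symmetrization give
$$d\sum_if_s(\lambda_i)=\Big[N\langle\partial_sf+bf'\rangle+\frac N2\iint H_f\,d\mu^N_sd\mu^N_s+\theta\langle f''\rangle\Big]ds+\sqrt{\tfrac2{\beta N}}\sum_if'(\lambda_i)\,dB_i.\tag{2.1}$$

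The rest of this section applies to a solution of (1.2) with any initial probability measure. A *complex characteristic* $z_s=\xi_s+i\eta_s$ in the upper half-plane $\mathbb H$ solves
$$\dot z_s=-m_s(z_s)+b(\xi_s).$$
It can always be continued backward in time, since $\eta_s$ increases in that direction. By (1.2),
$$\frac d{ds}m_s(z_s)=-\int\frac{b(\lambda)-b(\xi_s)}{(\lambda-z_s)^2}\,d\mu_s(\lambda).\tag{2.2}$$
We have $|\operatorname{Im}(\lambda-z)^{-2}|=2\eta|\lambda-\xi||\lambda-z|^{-4}$. So the imaginary part of (2.2) has modulus at most $2L\operatorname{Im}m_s(z_s)$, and $\operatorname{Im}m_s(z_s)\asymp\operatorname{Im}m_t(z_t)$.

Set $U_s=\int|\lambda-z_s|^{-2}d\mu_s=\operatorname{Im}m_s(z_s)/\eta_s$. For $s\le t$ we obtain
$$\dot\eta_s=-U_s\eta_s,\qquad|\dot U_s-U_s^2|\le2LU_s,\qquad\frac{\eta_s}{\eta_t}\asymp\frac{U_t}{U_s}\asymp1+(t-s)U_t.\tag{2.3}$$
Also $\eta_s^2\le\eta_t^2+2t$, because $U_s\le\eta_s^{-2}$.

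**Lemma 7.** The set $\{(s,y):y\notin\operatorname{supp}\mu_s\}$ is open. Let $x\notin\operatorname{supp}\mu_t$ and $u=m_t'(x)$. There is a unique real characteristic with $x_t=x$ on $[0,t+c/(1+u)]$. Along it:

* $U_s=m_s'(x_s)$ satisfies $U_s\le C(1+u)$ and $|\dot U-U^2|\le2LU$;
* $\mu_s((x_s,\infty))$ is constant;
* for $s\le t$,
$$\frac{\partial x_s}{\partial x}\asymp\exp\int_s^tU_r\,dr\asymp\frac u{U_s}\asymp1+(t-s)u.\tag{2.4}$$

In particular, a real characteristic continues as long as $m'_s(x_s)$ stays bounded.

*Proof.* Choose a closed interval $J$ around $x$, disjoint from the support, on which $m_t'\le2u$. Consider the complex characteristics with $z_t\in J+i(0,1]$. By (2.3), they exist on $[0,t+c/(1+u)]$ and satisfy $U_s\le C(1+u)$.

By Cauchy–Schwarz, any two of them satisfy
$$\Big|\frac d{ds}(z-\tilde z)\Big|\le\big((U\tilde U)^{1/2}+L\big)|z-\tilde z|.$$
So the maps $z_t\mapsto z_s$ are uniformly bi-Lipschitz. Their limits as $\eta_t\downarrow0$ are increasing maps $y\mapsto y_s$ from $J$ to $\mathbb R$, jointly continuous in $(s,y)$.

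Fatou's lemma gives $\int(\lambda-y_s)^{-2}d\mu_s\le C(1+u)$. Integrate this over $y_s$ in the image interval. By Tonelli's theorem, that interval has no $\mu_s$-mass. This proves openness, and allows passage to the limit in the characteristic equation and in (2.3).

The vector field is $C^1$ in space off the support. This gives uniqueness and
$$\partial x_s/\partial x=\exp\int_s^t(U_r-b'(x_r))\,dr,$$
so (2.4) follows. Finally, apply (1.2) locally in time to a smooth step function whose derivative is supported near $x_s$. The right side vanishes, which proves conservation of mass. ∎

## 3. The local law

We use the Orlicz norms $\|Z\|_{\psi_k}=\inf\{a>0:\mathbb Ee^{|Z/a|^k}\le2\}$ for $k=1,2$. Set
$$X_s(z)=N\operatorname{Im}z\,\big(m^N_s(z)-m_s(z)\big),\qquad A(t)=\sup_{s\le t}\sup_{z\in\mathbb H}\frac{\|\operatorname{Im}X_s(z)\|_{\psi_2}}{(1+\operatorname{Im}z)^{1/2}}.$$
Since $|\operatorname{Im}X|\le N$, the quantity $A(t)$ is finite.

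Let $z=\xi+i\eta$. Call a $C^1$ function $f$ vanishing at infinity *admissible at $z$* if
$$|f'(\lambda)|\le\frac{C\eta}{|\lambda-z|^2},\qquad\|f'(\cdot+h)-f'\|_{L^1}\le C\Big(\frac{|h|}{\eta\wedge1}\Big)^\alpha\quad\text{for }|h|\le\eta\wedge1 .$$
With $w=(\lambda-z)^{-1}$, the functions $\eta w$ and $\eta^4|w|^4$ are admissible. So are smooth bumps of width $\eta$ around $\xi$.

The function $\eta(b(\lambda)-b(\xi))w^2$ is also admissible. Indeed, its derivative is $\eta b'w^2-2\eta(b-b(\xi))w^3$. By (V), this has $L^1$ modulus of continuity at most $C(|h|^\alpha+|h|/\eta)$.

**Lemma 8.** If $f$ is admissible at $z$, then $\|\int f\,d\nu_s\|_{\psi_2}\le C(1+\eta)^{1/2}A(s)$.

*Proof.* We use a Poisson-kernel decomposition, in the spirit of [SW]. Let $P_y(x)=y/(\pi(x^2+y^2))$. Integration by parts in $r$ and the semigroup property give
$$f=\int_0^\infty r\,\partial_r^2(P_r*f)\,dr=-4\int_0^\infty y\,P_y*(P_y'*f')\,dy.$$
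The improper integrals converge uniformly, since $f\in C_0(\mathbb R)$. As $\pi y(P_y*\nu_s)(x)=\operatorname{Im}X_s(x+iy)$, Minkowski's inequality yields
$$\Big\|\int f\,d\nu_s\Big\|_{\psi_2}\le CA(s)\int_0^\infty\|P_y'*f'\|_{L^1}(1+y)^{1/2}dy.$$
We have $\|f'\|_{L^1}\le C$ and $\int P_y'=0$. Hence
$$\|P_y'*f'\|_{L^1}\le Cy^{-1}\min\{1,(y/(\eta\wedge1))^\alpha\}.$$
We also have $\int f'=0$. Hence
$$\|P_y'*f'\|_{L^1}\le\int|f'(\lambda)|\,\|P_y'(\cdot-\lambda)-P_y'(\cdot-\xi)\|_{L^1}d\lambda\le\frac Cy\int|f'(\lambda)|\frac{|\lambda-\xi|^{3/4}}{y^{3/4}}d\lambda\le\frac{C\eta^{3/4}}{y^{7/4}}.$$
Use the first bound for $y\le\eta$ and the second for $y>\eta$. ∎

### Proof of Theorem 1

Fix $t$ and $z=\xi+i\eta\in\mathbb H$. Let $z_s$ be the characteristic with $z_t=z$. Write $X_s=X_s(z_s)$ and $w=(\lambda-z_s)^{-1}$, so that $X_0=0$. Put
$$K(z)=N\eta\operatorname{Im}m_t(z)+N\eta^2/t,\qquad\rho_s=(\eta_s/\eta)^{1/4}\ge1.$$
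By (2.3),
$$\int_0^t\frac{\rho_s^2\,ds}{N\eta_s^2}\le\frac C{N\eta^2}\int_0^t\frac{ds}{(1+sU_t)^{3/2}}\le\frac CK.\tag{3.1}$$

**Step 1: the damped equation.** Define
$$Q=\eta_s^2\langle|w|^4\rangle,\qquad D=\langle w^2\rangle-\langle|w|^2\rangle,\qquad F_s=\int\eta_s(b-b(\xi_s))w^2\,d\nu_s.$$
We have $\dot\eta_s/\eta_s=-\langle|w|^2\rangle+\operatorname{Im}X/(N\eta_s^2)$. So (2.1) and (2.2) give
$$dX=\big[DX+2\theta\eta_s\langle w^3\rangle+h\big]ds+dM,\qquad h=\frac{X\operatorname{Im}X}{N\eta_s^2}-F_s,$$
where $M$ is a martingale with $d[M,\bar M]=\frac2\beta Q\,ds$.

The identity $w-\bar w=2i\eta_s|w|^2$ implies
$$D=2i\eta_s\langle w|w|^2\rangle,\qquad\operatorname{Re}D=-2Q,\qquad2\eta_s\langle w^3\rangle=-iD+4i\eta_s^2\langle w^2|w|^2\rangle.$$
Therefore
$$dX=[D(X-i\theta)+G+h]\,ds+dM,\qquad|G|\le4|\theta|Q.$$

Let $R=(1+|X-i\theta|^2)^{1/2}$ and $Z_s=R_s-\int_0^s|h|\le R_s$. As a function of $X\in\mathbb R^2$, $R$ has gradient of norm at most $1$ and Hessian at most the identity. Itô's formula gives
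$$dZ\le Q(C_1-2Z)\,ds+dM',\qquad d[M']\le\tfrac2\beta Q\,ds,\tag{3.2}$$
where $M'$ is a real martingale and $C_1=2+4|\theta|+1/\beta$.

**Step 2: a supermartingale.** Define a random clock and a deterministic clock by
$$\tau_s=\int_0^sQ,\qquad\bar\tau_s=\int_0^s\bar Q,\qquad\bar Q=\eta_s^2\int|w|^4d\mu_s.$$
Let $W(\tau)=e^{-|\tau-\bar\tau_t|}$. For $p\ge1$, put $Z_*=\frac12(C_1+1/p+p/\beta)$, and note that $Z_*\ge Z_0$. By (3.2), the drift of $W(\tau_s)e^{p(Z_s-Z_*)}$ is at most
$$WQ\cdot2p(Z_*-Z)e^{-p(Z_*-Z)}\le WQ.$$
Thus $W(\tau_s)e^{p(Z_s-Z_*)}+\int_{\tau_s}^\infty W$ is a nonnegative local supermartingale, with initial value at most $3$. By the maximal inequality, with probability at least $1-3e^{-p^2}$,
$$Z_s\le C_2p+|\tau_s-\bar\tau_t|\qquad\text{for all }s\le t.\tag{3.3}$$

Set $\Phi=\int_0^t|F_s|\,ds$ and $\Gamma=K\int_0^t|Q-\bar Q|\,ds$. Since $Q-\bar Q=(N\eta_s^2)^{-1}\int\eta_s^4|w|^4d\nu_s$, Lemma 8 and (3.1) give
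$$\|\Phi\|_{\psi_2}\le C(1+\eta)^{1/2}\int_0^tA(s)\,ds,\qquad\|\Gamma\|_{\psi_2}\le C(1+\eta)^{1/2}A(t).\tag{3.4}$$
Since $\bar Q\le U_s=-\dot\eta_s/\eta_s$, we also have
$$|\tau_s-\bar\tau_t|\le\Gamma/K+4\log\rho_s.$$

**Step 3: stopping.** Let $v_0\le v\le c_0K$, with $v_0$ large and $c_0$ small. Take $p=v/(4C_2)$. Suppose that (3.3) holds, that $\Phi<v/4$, and that $\Gamma<v^2$. If $\sigma\le t$ were the first time at which $|X_\sigma|=v\rho_\sigma$, then (3.1) would give
$$v\rho_\sigma\le|\theta|+Z_\sigma+\int_0^\sigma|h|\le|\theta|+\frac v2+\frac{Cv^2}K+4\log\rho_\sigma<v+4\log\rho_\sigma\le v\rho_\sigma.$$
This is impossible, so $|X_t|<v$ on this event.

Put $\mathcal B=1+\sqrt{A(t)}+\int_0^tA$. By (3.4) and $\|\Gamma\|_{\psi_1}\le C\|\Gamma\|_{\psi_2}$,
$$\mathbb P(|X_t(z)|\ge v)\le C\exp\Big(-\frac{cv^2}{(1+\eta)\mathcal B^2}\Big)\qquad(0\le v\le c_0K(z)).\tag{3.5}$$
The range $v<v_0$ is covered by enlarging $C$.

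**Step 4: closing the estimate.** Suppose $c_0K(z)<v\le c_0N$. Choose $z'=\xi+i\eta'$ with $\eta'>\eta$ and $c_0K(z')=v$. Then $\eta'\le\sqrt T$. For any Stieltjes transform $m$, the function $\eta\operatorname{Im}m(\xi+i\eta)$ is nonnegative and nondecreasing in $\eta$. Hence
$$|\operatorname{Im}X_t(z)|\le v/c_0+|X_t(z')|.$$
So (3.5) at $z'$ bounds the probability that $|\operatorname{Im}X_t(z)|\ge(1+1/c_0)v$. For $v>c_0N$ this event is empty.

We conclude that $\|\operatorname{Im}X_t(z)\|_{\psi_2}\le C(1+\eta)^{1/2}\mathcal B$. Since $\mathcal B$ is nondecreasing in $t$,
$$A(t)\le C\Big(1+\sqrt{A(t)}+\int_0^tA\Big).$$
Absorbing the square root and applying Gronwall's inequality gives $A(T)\le C$. By Lemma 8,
$$\Big\|\int f\,d\nu_s\Big\|_{\psi_2}\le C(1+\eta)^{1/2}\qquad\text{for every }f\text{ admissible at }\xi+i\eta.\tag{3.6}$$
The choice $f=\eta w$ proves Theorem 1. ∎

## 4. Proof of Theorem 2

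Put $u=m_t'(x)$, $K=Nd^2(u+1/t)$ and $v_s=-m_s+b$.

**Step 1: a univalent flow.** Consider the holomorphic vector field
$$\tilde v_s(z)=-m_s(z)+b(x_s)+L(z-x_s).$$
Let $\phi_s$ be its backward flow on the disc $\{|z-x|<d\}$, with $\phi_t=\mathrm{id}$. Then $\phi_s(x)=x_s$.

For real $y$, the difference $\tilde v_s(y)-v_s(y)$ has the sign of $y-x_s$, and modulus at most $2L|y-x_s|$. By comparison, $\phi_s(y)$ lies between the real characteristics $x_s$ and $y_s$. This region is swept out by characteristics, so it avoids the support. For nonreal $z$, we have $|\operatorname{Im}\phi_s(z)|\ge e^{-LT}|\operatorname{Im}z|$.

Thus $\phi_s$ exists for all $s\le t$, is univalent, and takes real values exactly at real points. Set $r_s=d\,\phi_s'(x)/4$. By (2.4),
$$r_s\asymp d(1+(t-s)u),\qquad\int_0^t\frac{ds}{Nr_s^2}\le\frac CK.\tag{4.1}$$

By Koebe's quarter theorem, the image of $\phi_s$ contains the disc $\{|z-x_s|<r_s\}$. This disc therefore misses $\operatorname{supp}\mu_s$. We also have $r_s\le C$. For $u\le1$ this follows from (4.1). For $u\ge1$ it follows from $r_s^{-2}\ge m_s'(x_s)\ge c$.

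On this disc, $\Psi_s=(\phi_s^{-1}-x)/d$ is univalent and bounded by $1$. It satisfies $\Psi_s(x_s)=0$ and $\Psi_s'(x_s)=1/(4r_s)$. For $|\lambda-x_s|\le r_s/2$, Cauchy's estimates and Koebe's growth theorem give
$$|\Psi_s^{(k)}(\lambda)|\le C_kr_s^{-k},\qquad|\Psi_s(\lambda)|\ge\frac{|\lambda-x_s|}{16r_s}.$$
Since $\partial_s\Psi+\tilde v\Psi'=0$, it follows that $|\partial_s\Psi+v\Psi'|\le C_0|\Psi|$ at such real $\lambda$.

Take a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ near $0$ and supported in $(-\frac1{64},\frac1{64})$. Define $f_s(\lambda)=\chi(e^{C_0s}\Psi_s(\lambda))$ for $|\lambda-x_s|\le r_s/2$, and $f_s=0$ elsewhere. Then $f_s$ is supported in $|\lambda-x_s|\le r_s/4$, and
$$\partial_sf+vf'\le0,\qquad|f^{(k)}|\le C_kr_s^{-k},\qquad|f'|^2\le Cr_s^{-2}f.\tag{4.2}$$
The last inequality follows from $f\ge0$ and the bound on $f''$.

**Step 2: evolution of the bump.** Let $S_s=\sum_if_s(\lambda_i(s))$. Then $S_0=0$, because $\mu_0^N=\mu_0$. Since $f$ vanishes near $\operatorname{supp}\mu_s$,
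$$\iint H_f\,d\mu_sd\mu_s=0,\qquad\int H_f(\lambda,y)\,d\mu_s(y)=-f'(\lambda)m_s(\lambda).$$
Substituting $\mu^N=\mu+\nu/N$ in (2.1) gives
$$dS=\sum_i(\partial_sf+vf')(\lambda_i)\,ds+\mathcal E_s\,ds+dM_s,\qquad\mathcal E_s=\frac1{2N}\iint H_f\,d\nu_sd\nu_s+\frac\theta N\int f''d\nu_s.$$

To bound $\mathcal E_s$, extend $f'$ almost analytically by
$$g(\xi+i\eta)=\big(f'+i\eta f''-\tfrac12\eta^2f'''\big)(\xi)\,\chi(\eta/r_s).$$
This function is supported in a square of side $r_s$, and $|\bar\partial g|\le C\eta^2r_s^{-4}$. The Helffer–Sjöstrand formula gives
$$\iint H_f\,d\nu_sd\nu_s=-\frac1\pi\int_{\mathbb C}\bar\partial g(z)\Big(\int\frac{d\nu_s(\lambda)}{\lambda-z}\Big)^2d^2z.$$
By (3.6), the squared factor has $\psi_1$-norm at most $C\eta^{-2}$. Also $r_s^2f''$ is admissible at $x_s+ir_s$. Hence $\|\mathcal E_s\|_{\psi_1}\le C/(Nr_s^2)$, and (4.1) gives
$$\mathbb P\Big(\int_0^t|\mathcal E_s|\,ds\ge\tfrac12\Big)\le2e^{-cK}.$$

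Stop when $S$ first reaches $1$. By (4.1) and (4.2), the stopped martingale $M$ has quadratic variation at most $C/K$. It therefore reaches $\frac12$ with probability at most $e^{-cK}$. The transport term in $dS$ is nonpositive, so
$$\mathbb P\big(\sup_{s\le t}S_s\ge1\big)\le3e^{-cK}.$$

**Step 3: conclusions.** Outside this event, no particle meets $x_s$. The number of particles to the right of $x_s$ is then conserved. So is $N\mu_s((x_s,\infty))$, by Lemma 7, and the two agree at time $0$.

At time $t$, the interval of radius $cd$ around $x$ contains no particle. Cover $[x-d/2,x+d/2]$ by boundedly many such intervals, using $d/2$ in place of $d$. At their centres $m_t'\asymp u$. This proves the first part of the theorem.

For (1.3), note that $N\mu_t((x,\infty))$ is an integer in each gap. So there are at most $N+1$ gaps, counting the two unbounded ones. Take a time grid of mesh $cd^2$. At each grid time, in each gap longer than $2c'd$, mark the points at distance $c'd$ from its finite ends.

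Except with probability $CNd^{-2}e^{-cNd^2}$, no particle meets the backward characteristic of a marked point. In that case no particle ever lies between the two marked characteristics of a gap, or beyond that of an unbounded gap.

Now suppose $\operatorname{dist}(y,\operatorname{supp}\mu_s)\ge d$. Then $m_s'\le4/d^2$ on $[y-d/2,y+d/2]$. By Lemma 7, this interval flows to the next grid time with derivative $\asymp1$. For $c'$ small, $(s,y)$ thus lies in one of the particle-free regions. ∎

## 5. The edge for arbitrary initial data

For $y>\lambda_1(0)$, put $a(y)=\int(y-\lambda)^{-3}d\mu_0$. Write $a_*=a(y_*)=n/(N\kappa^3)$.

**Proposition 9.** We have $E_t<\infty$, $m_t'(E_t+)=\infty$, $\kappa>0$ and $m_0'(y_*)\asymp1/t$. The limit defining $\ell$ exists, and (1.4) holds. Moreover,
$$Nd^2\big(m_t'(E_t+d)+1/t\big)\ge c(d/\ell)^{3/2}\qquad(d>0),\tag{5.1}$$
$$N\ell^2m_t'(E_t+x\ell)=\frac{1+O\big((x/n^{2/3})^{\alpha/2}\big)}{2\sqrt x}\qquad(0<x\le cn^{2/3}),\tag{5.2}$$
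$$N\mu_t([E_t-x\ell,E_t])\ge cx^{3/2}\qquad(0<x\le n^{2/3}),\tag{5.3}$$
$$N\ell^2\le Ctn^{-1/3},\qquad\ell n^{2/3}\le C,\tag{5.4}$$
$$t^2\int_{y_*(t)}^{y_*(t')}a(y)\,dy\le C(t'-t)\qquad(t<t'\le T).\tag{5.5}$$

*Proof.* **Step 1: the critical point.** A characteristic started far to the right has small $U_0$. Since $\dot U\le U^2+2LU$, it exists up to time $t$. By conservation of mass, $E_t<\infty$.

For $y>E_t$, let $y_s$ be the characteristic with $y_t=y$, and let $u=m_t'(y)$. By Lemma 7, $y_s>E_s$, and $y\mapsto y_0$ is an increasing bijection from $(E_t,\infty)$ to $(y_*,\infty)$. Also
$$m_0'(y_0)\asymp u/(1+tu)\le1/t.$$
Since $\mu_0$ has an atom at $\lambda_1(0)$, this forces $\kappa>0$.

Suppose $u$ stayed bounded as $y\downarrow E_t$. By continuous dependence, $m_s'$ would be bounded along the characteristic from $y_*$. That characteristic would then exist up to time $t$ and end at $E_t\in\operatorname{supp}\mu_t$, a contradiction. So $u\to\infty$, and $m_0'(y_*)\asymp1/t$. In particular, $\kappa\le C\sqrt t$.

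**Step 2: inverse moments.** Let $a_k(s)=\int(y_s-\lambda)^{-k}d\mu_s$. Let $b_k(s)\in[-L,L]$ be the average of $\frac{b(y_s)-b(\lambda)}{y_s-\lambda}$ under the probability measure $a_k^{-1}(y_s-\lambda)^{-k}d\mu_s$. Equation (1.2) gives
$$\dot a_2=a_2^2-2b_2a_2,\qquad\dot a_3=3a_2a_3-3b_3a_3,\qquad\dot a_4=4a_2a_4+2a_3^2-4b_4a_4.\tag{5.6}$$
Hence $q=a_3/a_2^3$ satisfies
$$q(s)=q(0)\exp\int_0^s(6b_2-3b_3)\,dr\asymp q(0).\tag{5.7}$$

Put $g=(u+1/t)^{-1}$, which tends to $0$ as $y\downarrow E_t$. We have $dg/dy=2g^2u^3q(t)$. By (2.4), $a_2(0)\asymp ug/t$ and $dy/dy_0\asymp g/t$. Combining these with (5.7) gives
$$\frac{d(g^2)}{dy}\asymp t^3a(y_0),\qquad\frac{dg}{dy_0}\asymp t^2a(y_0).\tag{5.8}$$
On $(y_*,y_*+\kappa]$ we have $a(y_0)\asymp a_*$ and $a_2(0)\asymp1/t$. So for $y_0=y_*+\varepsilon\kappa$ with $0<\varepsilon\le1$, integration gives
$$y-E_t\asymp\varepsilon^2ta_*\kappa^2.\tag{5.9}$$

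**Step 3: continuity of $q$.** We claim that $\log q(t)$ varies by $O(\varepsilon^\alpha)$ as $y_0$ ranges over $(y_*,y_*+\varepsilon\kappa]$.

Let $h=a_4/(a_2a_3)$. By (5.6), $\dot h=2qa_2^2+O(h)$. We have $h(0)\le Ct/\kappa$ and $q\le Ct^2/\kappa$. By (2.4), $a_2(s)\le C/(t-s)$. Therefore
$$h(s)\le\frac{Ct^2}{\kappa(t-s)}.$$
Cauchy–Schwarz gives $a_3/a_2\le a_4/a_3$, and (2.4) gives $\partial y_s/\partial y_0\asymp a_2(0)/a_2(s)$. So for $k=2,3$,
$$|\partial_{y_0}\log a_k(s)|\le Ch(s)a_2(0)\le\frac{Ct}{\kappa(t-s)}.$$

The weights $(y_s-\lambda)^{-k}$ are monotone in $y_0$. Hence the probability measures defining $b_2(s)$ and $b_3(s)$ vary by at most $C\min(1,\varepsilon t/(t-s))$ in total variation. The point $y_s$ varies by at most $C\varepsilon\kappa$. By (V), the difference quotient of $b$ then varies by at most $C\varepsilon^\alpha$.

Thus the integral in (5.7) varies by at most $C(\varepsilon^\alpha+\varepsilon\log(e/\varepsilon))\le C\varepsilon^\alpha$. Since $\log q(0)$ varies by $O(\varepsilon)$, the claim follows.

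**Step 4: consequences.** By the claim, $q_*=\lim_{y\downarrow E_t}q(t)$ exists, and $q_*\asymp t^3a_*$. We have $\partial_y(u^{-2})=4q(t)$, and $u^{-2}\to0$ at the edge. Hence the limit defining $\ell$ exists, with $N^2\ell^3=q_*$. This is (1.4).

Now (5.9) reads $y-E_t\asymp\varepsilon^2\ell n^{2/3}$. Integrating $\partial_y(u^{-2})=4q_*(1+O(\varepsilon^\alpha))$ gives (5.2).

Since $a(y_0)\le a_*$, (5.8) gives $g^2\le CN^2\ell^3(y-E_t)$ for all $y>E_t$. This is (5.1).

Any measure $\mu$ supported in $(-\infty,e]$, with Stieltjes transform $m$, satisfies
$$m'(e+\varepsilon d)\le\frac{\mu([e-d,e])}{(\varepsilon d)^2}+4m'(e+d).\tag{5.10}$$
Take $\varepsilon$ to be a small constant. Then (5.2) gives (5.3) for $x\le cn^{2/3}$, and monotonicity extends it to $x\le n^{2/3}$.

We have $n\le N\kappa^2m_0'(y_*)\le CN\kappa^2/t$. Together with (1.4) and $\kappa\le C$, this gives (5.4).

Finally, let $y_0\downarrow y_*(t')$. Then $m'_{t'}(y_{t'})\to\infty$, so (2.4) gives $g\le C(t'-t)$ in the limit. Integrating the second relation in (5.8) proves (5.5). ∎

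**Proof of Theorem 3.** For the upper tail, apply Theorem 2 at the point $E_t+d$, with $d=x\ell$, and use (5.1).

For the lower tail, let $d=x\ell$, which is bounded by (5.4). Take a bump $f\ge0$ supported in $(E_t-d,E_t+d)$ and equal to $1$ on $[E_t-d/2,E_t]$. If $\lambda_1(t)\le E_t-d$, then (5.3) gives $\int f\,d\nu_t\le-cx^{3/2}$. Now apply (3.6). ∎

**Proof of Corollary 5.** Let $x=c_1t^2$, with $c_1$ small. Then $x\in[\eta_*,\delta]$ for $t\in I$. If $\kappa\le x$, then $m_0'(y_*)\ge\delta/(4\sqrt{c_1}\,t)$. For small $c_1$ this contradicts $m_0'(y_*)\le C/t$. So $\kappa\ge c_1t^2$, and
$$n\ge\tfrac18N\delta x^{3/2}\ge cNt^3,\qquad N^2\ell^3\le Ct^3m_0'(y_*)/\kappa\le C.$$
Statements 1, 2 and 4 follow.

For statement 3, take a time grid in $I$ of mesh at most $N^{-4/3}$, containing its endpoints. Let $d=C_D(\log N)^{2/3}N^{-2/3}$. By Theorem 2 and (5.1), with probability at least $1-N^{-D}$ the top particle stays below every characteristic $x_s$ that ends at $E_t+d$ at a grid time $t$. It remains to show that
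$$x_s-E_s\le C(d+\sqrt{t-s}).$$
For $E_t<y<E_t+d$,
$$0\le m_s(x_s)-m_s(y_s)\le|m_s(y_s)|\le m_s'(y_s)^{1/2}\le C(t-s)^{-1/2}.$$
Gronwall's inequality gives $x_s-y_s\le C(d+\sqrt{t-s})$. Also
$$y_s-E_s\le m_s'(y_s)^{-1/2}\le C\big(t-s+1/m_t'(y)\big)^{1/2}.$$
Let $y\downarrow E_t$. ∎

## 6. Proof of Theorem 4

We use the following characterization.

**Theorem (Huang–Zhang [HZ, Theorem 1.15]).** Let $(Y_s)_{s\in\mathbb R}$ be a process of Nevanlinna functions, continuous for locally uniform convergence. Suppose their representing measures are locally finite sums of unit masses, with multiplicities allowed. Assume the following.

(i) There are $\mathfrak d>0$, times $s_j\to-\infty$ and a tight family $C_{*,j}$ such that all poles of $Y_{s_j}$ are at most $C_{*,j}$, and
$$|Y_{s_j}(\zeta)-\sqrt\zeta|\le C_{*,j}\frac{(\operatorname{Im}\sqrt\zeta)^{1-\mathfrak d}}{\operatorname{Im}\zeta}\quad\text{whenever }\operatorname{Im}\zeta\ge C_{*,j}\sqrt{1+(\operatorname{Re}\zeta)_+}.$$

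(ii) We have $dY=(\theta Y''+YY'-\frac12)\,ds+dM$, where $M$ is a continuous martingale with
$$d[M(\zeta),M(\zeta')]=\frac2\beta\,\partial_\zeta\partial_{\zeta'}\frac{Y(\zeta)-Y(\zeta')}{\zeta-\zeta'}\,ds\qquad(\zeta,\zeta'\notin\mathbb R).$$

Then the poles of $Y$ form the Airy$_\beta$ line ensemble.

We also use an elementary fact.

$(\star)$ Let $f$ be holomorphic near the disc $|z-x|\le r$, with $x$ real. Suppose $|f|\le A|\operatorname{Im}z|^{-\gamma}$ on the boundary, where $0\le\gamma\le2$. Then $|f|\le CAr^{-\gamma}$ on $|z-x|\le r/2$.

This follows from the maximum principle applied to $((z-x)^2-r^2)^2f(z)$.

**Step 1: a moving frame.** We work on the time interval $[0,T+1]$. Let $\omega=N\ell^2$ and $r=t+\omega s$. By (5.4), $\ell\to0$ and $\omega/t\to0$. For bounded $s$, (5.5) gives
$$\min\big(\kappa,|y_*(r)-y_*(t)|\big)\le\frac{C|s|\omega}{t^2a_*}\le C|s|\kappa n^{-1/3}.$$
Therefore, uniformly for $s$ in a compact set and for large $N$,
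$$n(r)\asymp n,\qquad\ell(r)\asymp\ell,\tag{6.1}$$
with implied constants independent of the compact set.

Define real functions $\gamma_r,p_r$ by $\gamma_t=E_t$, $p_t=m_t(E_t+)$ and
$$\dot\gamma=-p+b(\gamma),\qquad\dot p=\frac1{2N^2\ell^3}-\int k\,d\mu_r,\qquad k(\lambda)=\operatorname{Re}\frac{b(\lambda)-b(\gamma)}{(\lambda-\gamma-i\ell)^2}.$$
The value $p_t$ is finite by (5.2). For fixed $N$, this system is globally Lipschitz. Set
$$\bar Y_s(\zeta)=N\ell\big(m_r(\gamma_r+\ell\zeta)-p_r\big),\qquad Y^N_s(\zeta)=N\ell\big(m^N_r(\gamma_r+\ell\zeta)-p_r\big).$$

If $z=\gamma+\ell\zeta$, $|\zeta|\le R$ and $\xi\in\{\gamma,\operatorname{Re}z\}$, then
$$\Big|\frac{b(\lambda)-b(\xi)}{(\lambda-z)^2}-k(\lambda)\Big|\le\frac{C_R\,\ell}{|\lambda-z|^2}.\tag{6.2}$$
To see this, compare $z$ with each of $z'=\gamma\pm i\ell$. Use $|b(\lambda)-b(\gamma)|\le L|\lambda-z'|$ and $|\lambda-z|\le(R+2)|\lambda-z'|$.

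**Step 2: the deterministic limit.** By (5.2), $\bar Y_0(x)\to\sqrt x$ for $x>0$. For a positive measure $\sigma$ on $(0,\infty)$, we have
$$\bar Y_0(\zeta)=\int\frac{\zeta}{x(x+\zeta)}\,d\sigma(x).$$
So $|\bar Y_0(\zeta)|\le C(\zeta)\bar Y_0(1)$, locally uniformly. By Vitali's theorem, $\bar Y_0\to\sqrt\zeta$ on $\mathbb C\setminus(-\infty,0]$.

Consider a complex or real characteristic $z_r=\gamma_r+\ell\zeta_s$, with fixed $\zeta_0\in\mathbb H\cup(0,\infty)$. We have $(\omega U_t)^{-1}\to2\operatorname{Re}\sqrt{\zeta_0}$. The inequality $|\dot U-U^2|\le2LU$ then gives
$$(\omega U_r)^{-1}\to2\operatorname{Re}\sqrt{\zeta_0}-s.$$
Thus, on compact subsets of $\{s<2\operatorname{Re}\sqrt{\zeta_0}\}$, the characteristic exists for large $N$ and $\omega U_r$ is bounded. While $\zeta_s$ stays bounded, (2.2) and (6.2) give
$$\frac{d\zeta_s}{ds}=-\bar Y_s(\zeta_s)+O(\omega),\qquad\frac d{ds}\bar Y_s(\zeta_s)=-\frac12+O(\omega),$$
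with constants depending on these bounds. Hence, locally uniformly in this range of $s$,
$$\zeta_s\to(\sqrt{\zeta_0}-s/2)^2,\qquad\bar Y_s(\zeta_s)\to\sqrt{\zeta_0}-s/2.\tag{6.3}$$

For each $s$, the limit points $\zeta_s$ cover the open set $\{\zeta\in\mathbb H:\operatorname{Re}\sqrt\zeta>|s|/2\}$. Apply normality of Nevanlinna functions and the identity theorem along any sequence $s_N\to s$. We obtain
$$\bar Y_s(\zeta)\to\sqrt\zeta\quad\text{locally uniformly on }\mathbb R\times\mathbb H.\tag{6.4}$$
In particular, the rescaled measures $N\mu_r$ converge vaguely to $\pi^{-1}\sqrt{-x}\,\mathbf 1_{x<0}\,dx$.

Fix $S$, and take $\zeta_0=R>S^2/4$ in (6.3). This characteristic lies to the right of $E_r$, so $(E_r-\gamma_r)/\ell$ is bounded above for $|s|\le S$. By (5.3) and (6.1), $N\mu_r([E_r-\varepsilon\ell,E_r])\ge c\varepsilon^{3/2}$ for each fixed $\varepsilon>0$. The vague limit has support $(-\infty,0]$, so
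$$\sup_{|s|\le S}|E_r-\gamma_r|/\ell\to0.\tag{6.5}$$

Put $x_i(s)=(\lambda_i(r)-\gamma_r)/\ell$. Apply Theorem 2 and (5.1) to the same characteristic at $s=S$. For large $N$, it is crossed with probability at most $C\exp(-c(\sqrt R-S/2)^3)$. Since $R$ is arbitrary,
$$\sup_{|s|\le S}x_1(s)_+\quad\text{is tight.}\tag{6.6}$$

**Step 3: the limiting equation.** By (2.1),
$$dY^N=\big(\theta(Y^N)''+Y^N(Y^N)'-\tfrac12+e^N\big)ds-\sqrt{2/\beta}\sum_i\frac{d\tilde B_i}{(x_i-\zeta)^2},$$
where the $\tilde B_i$ are standard Brownian motions in the time $s$, and
$$e^N=N^2\ell^3\Big(\int k\,d\mu_r-\int\frac{b(\lambda)-b(\gamma)}{(\lambda-\gamma-\ell\zeta)^2}\,d\mu^N_r\Big).$$
The martingale has exactly the bracket in (ii), with $Y^N$ in place of $Y$. By (6.2),
$$|e^N|\le C(\zeta)\,\omega\,|\operatorname{Im}Y^N(\zeta)|+\omega\Big|\int\ell k\,d\nu_r\Big|,$$
and $\ell k$ is admissible at $\gamma+i\ell$.

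By Theorem 1, (6.4) and Cauchy's formula, all moments of $Y^N$ and of its $\zeta$-derivatives are locally bounded. Together with (3.6), this shows that $e^N\to0$ in every $L^p$, locally uniformly. The Burkholder–Davis–Gundy inequality gives, on compact sets,
$$\mathbb E|Y^N_s(\zeta)-Y^N_{s'}(\zeta)|^p\le C_p|s-s'|^{p/2}.$$
By Kolmogorov's criterion and Cauchy's formula, $Y^N$ is tight as a continuous process of holomorphic functions.

Let $Y$ be a subsequential limit. The moment bounds give uniform integrability, so the martingale property and the brackets pass to the limit. Thus (ii) holds. The representing measure of $Y_s$ is a vague limit of sums of unit masses, and so is itself such a sum.

**Step 4: condition (i).** Fix $s$. All constants in this step are independent of $s$. By Theorem 3, (6.1) and (6.5), the probability that $Y_s$ has a pole above $x$ is at most $Ce^{-cx^{3/2}}$.

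Put $\Delta=Y_s-\sqrt{\cdot}$. By Theorem 1 and (6.4), $\|\operatorname{Im}\zeta\,\Delta(\zeta)\|_{\psi_2}\le C$ for every $\zeta\in\mathbb H$. So
$$\Xi^{20}:=\int_{\mathbb H}\big(\operatorname{Im}\zeta\,|\Delta(\zeta)|\big)^{20}|\zeta+i|^{-4}\,d^2\zeta$$
has expectation at most $C$. Subharmonicity of $|\Delta|^{20}$ on the disc of radius $\operatorname{Im}\zeta/2$ gives
$$|\Delta(\zeta)|\le C\,\Xi\,|\zeta+i|^{1/5}(\operatorname{Im}\zeta)^{-11/10}.\tag{6.7}$$

Let $C_*$ be a large multiple of $1+\Xi$, plus the positive part of the top pole. Suppose $\operatorname{Im}\zeta\ge C_*$. There are two cases.

* If $\operatorname{Re}\zeta\le4\operatorname{Im}\zeta$, then $\operatorname{Im}\sqrt\zeta\asymp|\zeta|^{1/2}$. So (6.7) gives the bound in (i) with $\mathfrak d=\frac12$.
* If $x=\operatorname{Re}\zeta>4\operatorname{Im}\zeta$, then $\Delta$ is holomorphic near the disc of radius $x/2$ around $x$. By $(\star)$ and (6.7), $|\Delta(\zeta)|\le C\Xi x^{-9/10}$. This suffices, because $(\operatorname{Im}\sqrt\zeta)^{1/2}/\operatorname{Im}\zeta\ge cx^{-3/4}$.

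The variables $C_*$ are tight uniformly in $s$, so (i) holds. The poles of $Y$ therefore form the Airy$_\beta$ line ensemble.

**Step 5: the particles.** Take a Skorokhod representation that includes the variables in (6.6) for all integers $S$. If $s_N\to s$, the configurations $\{x_i(s_N)\}$ converge vaguely to the poles of $Y_s$, and they are uniformly bounded above. So their $i$-th largest points converge, for each $i$. This is locally uniform convergence of the curves. Finally, (6.5) allows us to replace $\gamma_r$ by $E_r$. ∎

## 7. Proof of Corollary 6

In [AH], $V$ is analytic, the initial configuration is bounded, $M=(\log N)^{12}$ and $\eta_*\ge M^2N^{-2/3}$. The reference solution $\hat\mu_t$ of (1.2) has right edge $\hat E_t$. For $t\le(\log N)^{-3}$ all supports stay bounded, so we may cut off $V$ smoothly as in §1.3. We use three facts from [AH].

(a) For $0<x\le c$, we have $\hat m_t'(\hat E_t+x)\asymp x^{-1/2}$ (Proposition 3.4).

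(b) We have $\lambda_1(0)\le e:=\hat E_0+\eta_*$. Also $|m_0-\hat m_0|\le1/(MN\operatorname{Im}z)$ for $z\in\mathbb H$ with $\operatorname{Re}z\ge e$ and $|z-\hat E_0|\le c$ (Assumption 4.1).

(c) For $\beta\ge1$, with high probability, $|m^N_t-\hat m_t|\le M/N$ on a bounded contour surrounding the supports (Proposition 4.6).

By (b), $(\star)$ and Cauchy's formula, for $\eta_*\le x\le c$,
$$|(m_0-\hat m_0)(e+x)|\le\frac C{MNx},\qquad|(m_0-\hat m_0)'(e+x)|\le\frac C{MNx^2}.\tag{7.1}$$
Hence $m_0'(e+x)\asymp x^{-1/2}$ in this range. By (5.10), the hypothesis of Corollary 5 holds with $C\eta_*$ in place of $\eta_*$.

It remains to compare the edges. By (2.2), a real characteristic $y_s$ and the value $p_s=m_s(y_s)$ satisfy
$$\dot y=-p+b(y),\qquad\dot p=-b'(y)p-G_s(y),$$
where
$$G_s(y)=\int\frac{b(\lambda)-b(y)-b'(y)(\lambda-y)}{(\lambda-y)^2}\,d\mu_s(\lambda).$$
The derivatives $(J,P)=\partial_{y_0}(y,p)$ satisfy
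$$\dot J=-P+b'J,\qquad\dot P=-b'P-(b''p+G_s')J,\qquad J_0=1,\quad P_0=m_0'(y_0).$$
The same equations hold with hats.

On bounded sets, $\|G_s-\hat G_s\|_{C^1}\le CM/N$. Indeed, this is a deterministic statement, so we may take $\beta=2$ and compare both measures with $\mu^N_s$. For $\hat\mu_s$, use (c) and Cauchy's formula. For $\mu_s$, use (3.6).

Let $\hat y_t=\hat E_t+N^{-2/3}$. By (a) and (2.4),
$$\hat m_0'(\hat y_0)\asymp1/t,\qquad\hat J_s\ge c/(tN^{1/3}).$$
Thus $\hat y_0-e\asymp t^2$ when $t\ge C\sqrt{\eta_*}$. Start the $\mu$-characteristic at $y_0=\hat y_0$. We have $|\hat p|+|\hat J|\le C$ and $|\hat P|\le C/t$. As long as $y_s$ exists, (7.1) and Gronwall's inequality give
$$|y_s-\hat y_s|\le C\Big(\frac1{MNt}+\frac MN\Big),\qquad|J_s-\hat J_s|\le C\Big(\frac1{MNt^3}+\frac MN\Big).$$

Since $t\ge MN^{-1/3}$, the first bound is $o(N^{-2/3})$ and the second is at most $\hat J_s/2$. So $m_s'(y_s)=P_s/J_s$ stays bounded. By Lemma 7, the characteristic exists up to time $t$ and stays to the right of the support. Therefore $E_t<y_t\le\hat E_t+2N^{-2/3}$. ∎

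## References

[AH] A. Adhikari, J. Huang, *Dyson Brownian motion for general β and potential at the edge*, Probab. Theory Related Fields 178 (2020). Numbering follows the October 2018 version, arXiv:1810.08308.

[AgH] A. Aggarwal, J. Huang, *Edge rigidity of Dyson Brownian motion with general initial data*, Electron. J. Probab. 29 (2024).

[B] P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997).

[BMP] P. Bourgade, K. Mody, M. Pain, *Optimal local law and central limit theorem for β-ensembles*, Comm. Math. Phys. 390 (2022).

[CL] E. Cépa, D. Lépingle, *Diffusing particles with electrostatic repulsion*, Probab. Theory Related Fields 107 (1997).

[HL] J. Huang, B. Landon, *Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general β and potentials*, Probab. Theory Related Fields 175 (2019).

[HX] J. Huang, S. Xu, *Support of Dyson Brownian motion*, arXiv:2609.01770.

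[HXX] J. Huang, S. Xu, Y. Xu, *Dynamical edge universality and the Airy$_\beta$ line ensemble*, arXiv:2611.25364.

[HZ] J. Huang, L. Zhang, *A convergence framework for Airy$_\beta$ line ensemble via pole evolution*, arXiv:2411.10586.

[LR] M. Ledoux, B. Rider, *Small deviations for beta ensembles*, Electron. J. Probab. 15 (2010).

[LY] B. Landon, H.-T. Yau, *Edge statistics of Dyson Brownian motion*, arXiv:1712.03881.

[NV] T. Neuschel, M. Venker, *Boundary asymptotics of non-intersecting Brownian motions: Pearcey, Airy and a transition*, arXiv:2212.03816.

[R] M. Rahman, *The extreme statistics of some noncolliding Brownian processes*, arXiv:2604.03206.

[RRV] J. Ramírez, B. Rider, B. Virág, *Beta ensembles, stochastic Airy spectrum, and a diffusion*, J. Amer. Math. Soc. 24 (2011).

[SW] P. Sosoe, P. Wong, *Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices*, Adv. Math. 249 (2013).
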